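\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcol}[introthm]{Corollary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
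\newcommand{\aff}{\mathrm{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\Ws}{$\mathrm{W}^*$}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Disintegration of elementary equivalence in all types]{Disintegration of elementary equivalence for von Neumann algebras of all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize elementary equivalence of separable von Neumann algebras with faithful normal states in terms of their central decompositions, with no restriction on type. The complete invariant consists of the distribution of the theories of the fibers, together with the masses and theories of the factor summands that are not of type $\III_0$. This extends the tracial theorem of Gao and Jekel and confirms their prediction for type $\III_\lambda$, $\lambda>0$. We prove a corresponding characterization at each level of the quantifier hierarchy, with no loss of quantifiers; in particular, mutual embeddability into ultrapowers passes to the fibers. We also give a fiberwise criterion, involving no states, for two algebras to have isomorphic Ocneanu ultrapowers.
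\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Reduction theory expresses a separable von Neumann algebra as a direct integral of factors, and it turns an isomorphism of algebras into a field of isomorphisms of factors. We ask how much of this survives for the coarser equivalence relations defined by first-order sentences or by ultrapowers.

For elementary equivalence of tracial algebras, the answer is known. Farah and Ghasemi \cite{FG} showed that the theories of the fibers determine the theory of the integral, and they conjectured a converse. Gao and Jekel \cite[Theorem A]{GJ} proved it: two elementarily equivalent direct integrals of tracial factors are fiberwise elementarily equivalent, after a suitable identification of the base spaces, provided that the diffuse parts of the decompositions are stable under tensoring with $L^\infty[0,1]$. Ben Yaacov, Ibarluc\'ia, and Tsankov \cite[Theorem 20.13]{BIT} independently proved an abstract version. It says that the affine theory of a model of a simplicial theory determines the distribution of the theories of its extremal components.

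The proof in \cite{GJ} uses that taking the center commutes with taking ultrapowers. Without a trace this can fail, since Ando and Haagerup \cite{AH} showed that the ultrapower of a type $\III_0$ factor is not a factor. Gao and Jekel predicted that their theorem would persist for fibers that are tracial or of type $\III_\lambda$ with $\lambda>0$, and they pointed to difficulties in types $\mathrm{II}_\infty$ and $\III_0$ \cite[\S 1.2]{GJ}.

A second question arises already for traces. The converse theorems above take the whole theory, continuous or affine, as input. Often one knows only a fragment of it, for instance that two algebras embed into each other's ultrapowers. Does each fragment disintegrate by itself? We settle both questions with one theorem.

\subsection{Results}

A \emph{\Ws-probability space} is a von Neumann algebra with a faithful normal state. These objects were axiomatized in \cite{Dab,AAGHS}. For $1\le n\le\infty$, let $\Th_n(M)$ record the values in $M$ of the sentences with at most $n$ blocks of quantifiers (Definition \ref{def: formulas}). Write $M\equiv_n N$ if $\Th_n(M)=\Th_n(N)$. Thus $\equiv_\infty$ is elementary equivalence $\equiv$, while $M\equiv_1N$ means that each of $M$, $N$ embeds into an ultrapower of the other.

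Put $M^{\dd}=M\mathbin{\overline\otimes}L^\infty[0,1]$, with the product state. Call a factor $P$ \emph{$n$-absorbing} if $P\equiv_nP^{\dd}$, and \emph{$n$-rigid} otherwise. Given a central decomposition $M=\int_\Omega^\oplus M_\omega\,d\mu(\omega)$, let $R\subseteq\Omega$ be the set of atoms whose fibers are $n$-rigid. The \emph{$n$-stabilized base} is the probability space
\[
\widetilde\Omega=R\sqcup\big((\Omega\setminus R)\times[0,1]\big),
\]
where the fiber over $(\omega,s)$ is understood to be $M_\omega$.

\begin{introthm}\label{thm: main}
Let $M=\int^\oplus_{\Omega_1}M_\omega\,d\mu_1(\omega)$ and $N=\int^\oplus_{\Omega_2}N_\omega\,d\mu_2(\omega)$ be the central decompositions of two separable \Ws-probability spaces, and let $1\le n\le\infty$. Let $R_1,R_2$ be the sets of atoms with $n$-rigid fibers, and let $\widetilde\Omega_1,\widetilde\Omega_2$ be the $n$-stabilized bases. The following are equivalent.
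\begin{enumerate}[(1)]
\item $M\equiv_nN$.
\item The random variables $\Th_n(M_\omega)$ and $\Th_n(N_\omega)$ have the same distribution, and there is a mass-preserving bijection $g:R_2\to R_1$ with $M_{g(j)}\equiv_nN_j$ for all $j\in R_2$.
\item There is an isomorphism of probability spaces $f:\widetilde\Omega_1\to\widetilde\Omega_2$ with $M_\omega\equiv_nN_{f(\omega)}$ for almost every $\omega$.
\end{enumerate}
\end{introthm}

The next theorem identifies the absorbing factors. The answer does not depend on the state.

\begin{introthm}\label{thm: absorbing}
Let $P$ be a separable factor with a faithful normal state.
\begin{enumerate}[(1)]
\item For $2\le n\le\infty$, $P$ is $n$-absorbing if and only if it has type $\III_0$.
\item If $P$ has type $\III$, it is $1$-absorbing, and if it has type $\mathrm I$, it is $1$-rigid. If $P$ has type $\mathrm{II}$ and $e\in P$ is a nonzero finite projection, then $P$ is $1$-absorbing if and only if $\M_2\otimes ePe$ embeds into a tracial ultrapower of $ePe$.
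\end{enumerate}
\end{introthm}

Suppose that $n\ge2$ and that no \emph{atom} has a fiber of type $\III_0$. The stability hypothesis of \cite{GJ} then identifies $\widetilde\Omega_i$ with $\Omega_i$. Hence \cite[Theorem A]{GJ} holds as stated for all such decompositions, even with type $\III_0$ fibers over the diffuse part. Type $\III_0$ atoms give counterexamples to that statement: we have $P\equiv P^{\dd}$, although a point is not isomorphic to $[0,1]$. By Theorem \ref{thm: main}, this is the only correction needed.

For finite $n$, Theorem \ref{thm: main} strengthens the tracial theorem as well. For example, if two separable tracial von Neumann algebras embed into each other's ultrapowers, then their fibers can be paired, over the stabilized bases, so that almost every pair has the same property. We also obtain the following extension of \cite[Corollary B]{GJ}.

\begin{introcol}\label{col: tensor}
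Let $M$ and $N$ be separable \Ws-probability spaces and $1\le n\le\infty$. Then $M^{\dd}\equiv_nN^{\dd}$ if and only if $\Th_n(M_\omega)$ and $\Th_n(N_\omega)$ have the same distribution. In particular, if $M$ and $N$ are factors, then $M^{\dd}\equiv_nN^{\dd}$ if and only if $M\equiv_nN$.
\end{introcol}

As a von Neumann algebra, the Ocneanu ultrapower $M^{\cU}$ does not depend on the state. Write $M\approx N$ if $M^{\cU}$ and $N^{\cV}$ are $*$-isomorphic for some ultrafilters $\cU$ and $\cV$, with no condition on states. This relation disintegrates too.

\begin{introthm}\label{thm: no states}
Let $M$ and $N$ be separable von Neumann algebras. Form $\widetilde\Omega_1$ and $\widetilde\Omega_2$ from their central decompositions, taking $R_i$ to be the set of atoms whose fibers are not of type $\III_0$. Then $M\approx N$ if and only if there is a measure-class-preserving isomorphism $f:\widetilde\Omega_1\to\widetilde\Omega_2$ with $M_\omega\approx N_{f(\omega)}$ for almost every $\omega$.
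\end{introthm}

Here is the idea behind Theorem \ref{thm: main}. We place $M$ and $N$ in a common algebra, where their centers commute. An affine sentence with $n$ blocks of quantifiers, evaluated fiberwise, gives elements $X\in Z(M)$ and $Y\in Z(N)$. We show that $Y$ is the conditional expectation of $X$ onto $Z(N)$, so $\norm{Y}_2\le\norm{X}_2$. By symmetry the norms agree, and therefore $X=Y$. This step needs no description of the center of an ultrapower. The types of the fibers enter only when we pass from affine sentences to general ones and when we match the atoms.

Several of our tools have earlier sources. Affine logic is due to Bagheri \cite{Bag}. From \cite{BIT} we take the integration of affine formulas and the principle that a diffuse base makes the set of realized types convex. For $n=\infty$, the diffuse case of Proposition \ref{prop: affine to continuous} is an instance of their results, and Theorem \ref{thm: absorbing}(1) is modeled on their Bauer--Poulsen dichotomy \cite[Theorem 20.8]{BIT}. One could also approach the equality of distributions for $n=\infty$ by verifying the hypotheses of \cite[Theorem 20.13]{BIT} for \Ws-probability spaces; we argue directly in order to reach finite $n$. The case $n=1$ parallels weak equivalence of group actions. Our use of extreme points follows Ab\'ert--Weiss \cite{AW} and Tucker-Drob \cite{TD}, and Bowen and Tucker-Drob \cite[Theorem 8.1]{BTD} proved a coupling theorem for stable weak containment. The one-sided form of that theorem fails for von Neumann algebras (Remark \ref{rmk: one sided}).

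\subsection{Notation}

We refer to \cite{Tak} for von Neumann algebras and to \cite{BBHU} for continuous logic.
\begin{itemize}
\item \emph{Separable} means having separable predual.
\item The state of a \Ws-probability space $M$ is $\varphi_M$, or just $\varphi$. Its modular group is $\sigma$, and $\norm{x}_2=\varphi(x^*x)^{1/2}$. The center is $Z(M)$.
\item An \emph{embedding} $M\to N$ is a normal, unital, state-preserving $*$-homomorphism that intertwines the modular groups. By Takesaki's theorem, it comes with a state-preserving conditional expectation $E_M:N\to M$. We write $M\prec N$ for an elementary inclusion.
\item $\bigoplus_i\alpha_iM_i$ is the direct sum with the state $\sum_i\alpha_i\varphi_{M_i}$, where $\alpha_i>0$ and $\sum_i\alpha_i=1$. If $q$ is a nonzero central projection, then $qM$ has the state $\varphi/\varphi(q)$.
\item $S(M)$ is the set of \emph{totally $1$-bounded} elements. These are the contractions $x$ such that $\norm{yx}_2\le\norm{y}_2$ and $\norm{yx^*}_2\le\norm{y}_2$ for all $y\in M$.
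\end{itemize}
The set $S(M)$ contains all central contractions, and it is the unit ball if $\varphi$ is tracial. For an embedding $M\subseteq N$, bimodularity gives $E_M(S(N))\subseteq S(M)$.

Every separable \Ws-probability space has a central decomposition $\int_\Omega^\oplus M_\omega\,d\mu(\omega)$ over a standard probability space. Here $Z(M)=L^\infty(\Omega,\mu)$, the fibers are factors with faithful normal states, $\varphi_M$ is the integral of these states, and $\sigma$ acts fiberwise \cite[\S IV.8, \S VIII.4]{Tak}.

\subsection{Organization}
\begin{itemize}
\item \S\ref{sec: formulas} sets up the quantifier hierarchy and the fiberwise interpretation of formulas.
\item \S\ref{sec: affine} localizes affine formulas to central projections and compares them with general formulas.
\item \S\ref{sec: factors} treats factors and proves Theorem \ref{thm: absorbing}.
\item \S\ref{sec: disintegration} proves Corollary \ref{col: tensor} and Theorem \ref{thm: main}.
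\item \S\ref{sec: no states} proves Theorem \ref{thm: no states}.
\end{itemize}

\section{Formulas and direct integrals}\label{sec: formulas}

\subsection{Model theory background}

We rely on the following foundational results.

\begin{fact}[{\cite{AAGHS}}]
The set $S(M)$ is $\norm{\cdot}_2$-complete and is closed under products, adjoints, and the maps $\sigma_t$. Its span is strongly dense in $M$. With the integer multiples of $S(M)$ as sorts, \Ws-probability spaces form an elementary class in a separable continuous language, in which each $\sigma_t$ is definable. The embeddings of models are the embeddings defined above, and the ultraproducts of models are the Ocneanu ultraproducts.
\end{fact}

It will be convenient to use the following syntax.

\begin{defn}\label{def: formulas}
A \emph{basic formula} is an expression $\re\varphi(p)$, where $p$ is a $*$-polynomial in the terms $\sigma_t(x_i)$, $t\in\Q$. The class $\Sigma_0=\Pi_0$ consists of continuous functions of finitely many basic formulas. Recursively,
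\[
\Sigma_{k+1}=\{\sup\nolimits_y\eta:\eta\in\Pi_k\},\qquad \Pi_{k+1}=\{\inf\nolimits_y\eta:\eta\in\Sigma_k\},
\]
where $y$ is a finite, possibly empty, tuple of variables. All variables range over $S(M)$, and $\theta^M(a)$ is the value of $\theta$ at the tuple $a$. The classes $\Sigma_k^{\aff}$ and $\Pi_k^{\aff}$ of \emph{affine} formulas are defined by the same recursion, with $\Sigma_0^{\aff}=\Pi_0^{\aff}$ the set of basic formulas. The subscript $\infty$ denotes the union over all $k$, and $\infty\pm1=\infty$. Finally, $\Th_n(M)$ is the function $\theta\mapsto\theta^M$ on $\Sigma_n$ sentences.
\end{defn}

By the GNS construction, the values of the basic formulas at a tuple determine, up to isomorphism, the \Ws-probability space generated by its modular orbit. They therefore determine the values of the atomic formulas of \cite{AAGHS}, which by Stone--Weierstrass are uniform limits of $\Sigma_0$ formulas. Conversely, our formulas are definable predicates in the language of \cite{AAGHS}. The two syntaxes thus give the same notions of elementary equivalence and elementary embedding. We may use the compactness, L\"owenheim--Skolem, {\L}o\'s, and Keisler--Shelah theorems.

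Formulas are bounded and uniformly $\norm{\cdot}_2$-continuous, and they form a separable set in the uniform norm. Hence the space $\mathbb T_n$ of all $\Th_n(M)$ is compact and metrizable. We identify formulas that have the same interpretations. Then $\Pi_k=-\Sigma_k$ and $\Sigma_k\cup\Pi_k\subseteq\Sigma_{k+1}$, and likewise for affine formulas. By renaming bound variables, we see that $\Sigma_k$ is closed under $\max$, $\min$, and adding constants, and that $\Sigma_k^{\aff}$ is a convex cone.

For finite tuples $a$ in $S(M)$ and $b$ in $S(N)$, write
\[
(M,a)\le_n(N,b)\quad\text{if}\quad\theta^M(a)\le\theta^N(b)\text{ for all }\theta\in\Sigma_n.
\]
We omit empty tuples. An embedding is \emph{$k$-elementary} if it preserves the values of $\Sigma_k$ formulas, and hence of $\Pi_k$ formulas. Using only affine formulas gives the relations $\le_n^{\aff}$ and $\equiv_n^{\aff}$ and the \emph{affinely $k$-elementary} embeddings. The next two lemmas are standard diagram arguments.

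\begin{lemma}\label{lem: diagram}
Let $0\le k\le\infty$, let $c=(c_i)$ be a dense sequence in $S(M)$, and let $d=(d_i)$ be a sequence in $S(P)$. If $\eta^M(c)\le\eta^P(d)$ for all $\eta\in\Pi_k$, then $c_i\mapsto d_i$ extends to a $k$-elementary embedding $M\to P$. If the inequality holds for all $\eta\in\Pi_k^{\aff}$, it extends to an affinely $k$-elementary embedding.
\end{lemma}

\begin{proof}
Basic formulas are closed under negation, so they take equal values at $c$ and $d$. This yields an embedding $\iota$. Suppose that $\iota$ preserves $\Sigma_{j-1}$ formulas, where $j\le k$, and let $\eta=\inf_y\zeta\in\Pi_j$. Then $\eta^P(\iota a)\le\eta^M(a)$ for every tuple $a$, since the infimum in $P$ is over a larger set. The reverse inequality holds for tuples from $c$ by hypothesis, and for all tuples by continuity. This completes the induction. The affine case is identical.
\end{proof}

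\begin{lemma}\label{lem: embedding criterion}
Let $M$ and $N$ be separable and $1\le n\le\infty$. Then $M\le_nN$ if and only if there is an $(n-1)$-elementary embedding of $M$ into a separable $N'\succ N$.
\end{lemma}

\begin{proof}
Such an embedding can only increase the value of a $\Sigma_n$ sentence. Conversely, let $M\le_nN$ and let $c$ be a dense sequence in $S(M)$. For $\eta_1,\dots,\eta_r\in\Pi_{n-1}$, the $\Sigma_n$ sentence $\sup_x\min_j(\eta_j(x)-\eta_j^M(c))$ is nonnegative in $M$, and hence in $N$. By compactness, some separable $N'\succ N$ contains a sequence $d$ with $\eta^M(c)\le\eta^{N'}(d)$ for all $\eta\in\Pi_{n-1}$. Apply Lemma \ref{lem: diagram}.
\end{proof}

If $\cU$ is a free ultrafilter on $\N$, then every separable model of the theory of $N$ embeds elementarily into $N^{\cU}$. So for separable $M$ and $N$, the relation $M\le_1N$ says that $M$ embeds into $N^{\cU}$.

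\subsection{Centers and direct sums}

\begin{lemma}\label{lem: sums} ~
\begin{enumerate}[(1)]
\item An affinely $1$-elementary embedding $M\to N$ maps $Z(M)$ into $Z(N)$.
\item If $N\prec N'$ and $q\in Z(N)$ is a nonzero projection, then $qN\prec qN'$.
\item If $M_i\le_nN_i$ for all $i$ in a countable set, then $\bigoplus_i\alpha_iM_i\le_n\bigoplus_i\alpha_iN_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\Sigma_1^{\aff}$ formula $\sup_y\norm{xy-yx}_2^2$ vanishes exactly at the central contractions.

(2) The projection $q$ is central in $N'$ by (1). We have $S(qN)=qS(N)$, and the basic formula $\re\varphi(p)$ takes the value $\re\varphi_N(q\,p(a))/\varphi_N(q)$ at the tuple $qa$ of $qN$. So formulas about $qN$ translate into formulas about $N$ with parameter $q$. The same translation works in $N'$.

(3) Fix $P$ and $0<\alpha<1$. For a formula $\theta$ and a tuple $b$ in $S(P)$, consider the function of $(M,a)$ given by
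\[
\theta_b^M(a)=\theta^{\alpha M\oplus(1-\alpha)P}(a\oplus b).
\]
We claim that if $\theta\in\Sigma_k$, then $\{\theta_b\}_b$ is a totally bounded subset of the uniform closure of $\Sigma_k$. If $\theta=F(\theta_1,\dots,\theta_r)$ with each $\theta_j$ basic, then $\theta_b=F\big((\alpha\theta_j+(1-\alpha)\theta_j^P(b))_j\big)$. The claim then follows from uniform continuity of $F$ on bounded sets. If $\theta=\sup_y\eta$ with $\eta\in\Pi_{k-1}$, then $\theta_b=\sup_{b'}\sup_y\eta_{b,b'}$. By induction, choose a finite $\epsilon$-net $G\subseteq\Pi_{k-1}$ for $\{\eta_{b,b'}\}_{b,b'}$. Each $\theta_b$ is within $\epsilon$ of one of the finitely many $\Sigma_k$ formulas $\max_{\zeta\in G'}\sup_y\zeta$, where $\varnothing\ne G'\subseteq G$. This proves the claim.

Applied to sentences, the claim lets us replace the summands one at a time, which proves (3) for finite sums. Next, induction on $\theta$ shows that $|\theta_b^M(a)-\theta^P(b)|\to0$ as $\alpha\to0$, uniformly in $M,P,a,b$. Hence the value of a sentence in an infinite sum is the limit of its values in the normalized finite partial sums, and the general case follows.
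\end{proof}

\begin{thm}[{Ando--Haagerup \cite[\S6]{AH}}]\label{thm: AH}
Let $P$ be a $\sigma$-finite factor and $\cU$ a free ultrafilter on $\N$. Then $P^{\cU}$ is a factor if and only if $P$ is not of type $\III_0$.
\end{thm}

\begin{col}\label{col: factor theory}
If $P$ is a factor not of type $\III_0$ and $Q\equiv P$, then $Q$ is a factor not of type $\III_0$.
\end{col}

\begin{proof}
Separable models of the theory of $P$ embed elementarily into $P^{\cU}$, so they are factors by Lemma \ref{lem: sums}(1). By L\"owenheim--Skolem, all models are factors. In particular $Q$ and $Q^{\cU}$ are factors, and Theorem \ref{thm: AH} applies.
\end{proof}

\subsection{Fiberwise interpretation of formulas}

For a tuple $a$ in a direct integral $M$, let $[\theta(a)]_M$ denote the function $\omega\mapsto\theta^{M_\omega}(a_\omega)$. The following lemma adapts \cite[\S8]{BIT} and \cite[\S3.2]{GJ} to totally bounded elements.

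\begin{lemma}\label{lem: integration}
Let $M=\int_\Omega^\oplus M_\omega\,d\mu(\omega)$ be a direct integral of separable \Ws-probability spaces over a standard probability space. Let $a$ be a tuple in $S(M)$ and let $\theta\in\Sigma_\infty$.
\begin{enumerate}[(1)]
\item An element $x$ lies in $S(M)$ if and only if $x_\omega\in S(M_\omega)$ almost everywhere.
\item The function $[\theta(a)]_M$ is measurable. If $\theta=\sup_y\eta$ and $\epsilon>0$, then some tuple $b$ in $S(M)$ satisfies $[\eta(a,b)]_M\ge[\theta(a)]_M-\epsilon$ almost everywhere.
\item If $\theta$ is affine, then $\theta^M(a)=\int_\Omega[\theta(a)]_M\,d\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One direction follows by integration. For the other, choose bounded measurable fields $e_j$ whose values are strongly dense in each fiber. Test the inequalities defining $S(M)$ against $y=1_Be_j$, for $B\subseteq\Omega$ measurable.

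(2) After discarding a null set and partitioning $\Omega$, we may assume that the fibers form a Borel field on a fixed separable Hilbert space $H$. Give the unit ball of $B(H)$ the strong-$*$ topology, which is Polish. The condition $x\in S(M_\omega)$ amounts to countably many commutation relations with generators of $M_\omega'$, together with the defining inequalities for $y=e_j(\omega)$. So $\{(\omega,x):x\in S(M_\omega)\}$ is a Borel set with nonempty closed sections. By \cite[Theorem III.30]{CV}, such a set admits a sequence of $\mu$-measurable selections whose values are dense in each section. These selections belong to $S(M)$ by (1).

Fiberwise quantifiers can be computed along this sequence, so measurability follows by induction on $\theta$. To obtain $b$, enumerate the tuples of selections, and at each $\omega$ use the first one that comes within $\epsilon$ of the supremum.

(3) This holds for basic formulas because $\sigma$ acts fiberwise. It passes through $\sup$ by (2), and through $\inf$ by negation.
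\end{proof}

In particular, the inclusion $M\subseteq M^{\dd}$ is affinely $\infty$-elementary. From now on, $[\theta(a)]_M$ refers to the central decomposition, so it is an element of $Z(M)$.

\section{Affine formulas and central projections}\label{sec: affine}

All \Ws-probability spaces in this section are separable.

\subsection{Localization}

The next lemma is our substitute for definability of the center. The projection $q$ in it need not belong to $M$.

\begin{lemma}\label{lem: localization}
Let $M\subseteq P$ be affinely $k$-elementary, where $0\le k\le\infty$, and let $q\in Z(P)$ be a nonzero projection. For every $\theta\in\Sigma_{k+1}^{\aff}$ and every tuple $a$ in $S(M)$,
\begin{equation}\label{eq: localization}
\varphi_P\big(q\,[\theta(a)]_M\big)\le\varphi_P(q)\,\theta^{qP}(qa).
\end{equation}
Equality holds if $\theta\in\Sigma_k^{\aff}\cup\Pi_k^{\aff}$.
\end{lemma}

\begin{proof}
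The positive element $h=E_M(q)$ commutes with $M$, so it is a function on the base of $M$. If $\theta=\re\varphi(p)$ is basic, then both sides of \eqref{eq: localization} equal $\re\varphi_M(h\,p(a))$.

Suppose that equality holds for all $q$ and all formulas in $\Sigma_j^{\aff}\cup\Pi_j^{\aff}$, where $j\le k$ is finite. Let $\theta=\sup_y\eta$ with $\eta\in\Pi_j^{\aff}$. With $b$ ranging over tuples in $S(M)$, Lemma \ref{lem: integration}(2) gives
\[
\varphi_P\big(q[\theta(a)]_M\big)=\sup_b\varphi_P\big(q[\eta(a,b)]_M\big)=\sup_b\varphi_P(q)\,\eta^{qP}(qa,qb)\le\varphi_P(q)\,\theta^{qP}(qa).
\]
This is \eqref{eq: localization} at level $j+1$. Add to it the same inequality for $1-q$, read as $0\le0$ if $q=1$. By Lemma \ref{lem: integration}(3), the sum is $\theta^M(a)\le\theta^P(a)$. If $j+1\le k$, this is an equality by hypothesis, so both summands are equalities. Negation gives equality for $\Pi_{j+1}^{\aff}$ as well, and the induction continues.
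\end{proof}

\subsection{From affine formulas to general formulas}

The proof of Lemma \ref{lem: embedding criterion} used the connective $\min$, which is not affine. In two situations convexity can replace it.

\begin{prop}\label{prop: affine embedding}
Suppose that $(M,a)\le_n^{\aff}(N,b)$, where $1\le n\le\infty$. Assume that $N$ has diffuse center or that $M$ is a factor. Then there are a separable $N'\succ N$ and an affinely $(n-1)$-elementary embedding $M\to N'$ sending $a$ to $b$.
\end{prop}

\begin{proof}
For a sequence $d$ in $S(P)$, put $\tp^P(d)=(\eta^P(d))_{\eta\in\Pi_{n-1}^{\aff}}$. Let $K$ be the set of all these points, as $P$ and $d$ vary, with the product topology. It is compact by the compactness theorem, and it is convex because we can form direct sums. Let $D\subseteq K$ be the closure of the set of points $\tp^N(d)$ such that $d$ begins with $b$. Let $C\subseteq K$ be the closed convex hull of $D$.

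Choose a dense sequence $c$ in $S(M)$ beginning with $a$, and put $p=\tp^M(c)$. It suffices to prove that $p\in D$. Indeed, compactness then realizes $p$ in a separable $N'\succ N$ by a sequence beginning with $b$, and Lemma \ref{lem: diagram} applies.

We first show that $p\in C$. Suppose that no point of $C$ dominates $p$ in every coordinate. By compactness, this already fails on finitely many coordinates $\eta_1,\dots,\eta_r$. In $\R^r$, separate the projection of $C$ from the closed orthant above the projection of $p$. We obtain $t_1,\dots,t_r\ge0$ with
\[
\sum_jt_j\eta_j^M(c)>\sup\Big\{\sum_jt_j\eta_j^N(d):d\text{ begins with }b\Big\}.
\]
The $\Sigma_n^{\aff}$ formula $\theta(x)=\sup_y\sum_jt_j\eta_j(x,y)$ then has $\theta^M(a)>\theta^N(b)$, a contradiction. So some $p'\in C$ dominates $p$. Since $p'\in K$, Lemma \ref{lem: diagram} forces $p'=p$.

Suppose that $Z(N)$ is diffuse. Take sequences $d,d'$ in $S(N)$ beginning with $b$, and finitely many coordinates $\eta_j$. By Lyapunov's convexity theorem, some projection $z\in Z(N)$ carries exactly half of the integral of each of the functions $[\eta_j(d)]_N$ and $[\eta_j(d')]_N$. The sequence $zd+(1-z)d'$ begins with $b$, and each $\eta_j$ takes the value $\frac12(\eta_j^N(d)+\eta_j^N(d'))$ at it. Thus the closed set $D$ is convex, and $p\in C=D$.

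Suppose instead that $M$ is a factor. We claim that $p$ is extreme in $K$. Let $p=\frac12\tp^{P_1}(d_1)+\frac12\tp^{P_2}(d_2)$. By Lemma \ref{lem: diagram}, $c\mapsto d_1\oplus d_2$ defines an affinely $(n-1)$-elementary embedding $M\to\frac12P_1\oplus\frac12P_2$. Each $[\eta(c)]_M$ is the scalar $\eta^M(c)$. So the equality case of Lemma \ref{lem: localization}, with $q=1\oplus0$, says that $\tp^{P_1}(d_1)=p$. This proves the claim. In particular $p$ is extreme in $C$, and Milman's converse to the Krein--Milman theorem gives $p\in D$.
\end{proof}

\begin{prop}\label{prop: affine to continuous}
Suppose that $M$ and $N$ both have diffuse center, or that both are factors not of type $\III_0$. For $0\le n\le\infty$, if $(M,a)\le_n^{\aff}(N,b)$, then $(M,a)\le_n(N,b)$.
\end{prop}

\begin{proof}
It suffices to treat finite $n$. We use induction, for all $M,N,a,b$ at once. For $n=0$, the basic formulas agree at $a$ and $b$, and so do continuous functions of them.

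For $n\ge1$, take $\iota:M\to N'$ from Proposition \ref{prop: affine embedding}. The pair $N',M$ again satisfies the assumption on centers and types, by Lemma \ref{lem: sums}(1) or Corollary \ref{col: factor theory}. For each finite tuple $c$ in $S(M)$ we have $(N',b,\iota c)\le_{n-1}^{\aff}(M,a,c)$, so by induction $(N',b,\iota c)\le_{n-1}(M,a,c)$. Hence, if $\theta=\sup_y\eta$ with $\eta\in\Pi_{n-1}$, then
\[
\eta^M(a,c)\le\eta^{N'}(b,\iota c)\le\theta^{N'}(b)=\theta^N(b).
\]
Take the supremum over $c$.
\end{proof}

Since $M$ and $M^{\dd}$ agree on affine sentences, we deduce the following.

\begin{col}\label{col: diffuse}
We have $M\equiv_n^{\aff}N$ if and only if $M^{\dd}\equiv_nN^{\dd}$. If $Z(M)$ is diffuse, then $M\equiv M^{\dd}$. Among factors, being $n$-absorbing is invariant under $\equiv_n$.
\end{col}

\section{Absorbing and rigid factors}\label{sec: factors}

Throughout this section, $\cU$ is a free ultrafilter on $\N$.

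\subsection{\texorpdfstring{Factors of type $\III_0$}{Factors of type III0}}

We first use one central projection of $P^{\cU}$ to produce infinitely many independent ones. The idea goes back to the asymptotically invariant sequences of Jones and Schmidt \cite{JS}.

\begin{prop}\label{prop: III0}
If $P$ is a separable factor of type $\III_0$, then $P\equiv P^{\dd}$.
\end{prop}

\begin{proof}
By Theorem \ref{thm: AH}, there is a projection $z=(z_m)_{\cU}\in Z(P^{\cU})$ with $t=\varphi(z)\in(0,1)$. Since $P$ is a factor, $E_P(z)=t$. If $Q\succ P$, then $P^{\cU}\prec Q^{\cU}$ by {\L}o\'s's theorem, so $z$ is central in $Q^{\cU}$. Moreover, for $x\in Q$,
\[
\varphi(zx)=\lim_{m\to\cU}\varphi(z_mx)=\lim_{m\to\cU}\varphi(z_mE_P(x))=\varphi(zE_P(x))=t\varphi(x).
\]
Using L\"owenheim--Skolem, we can therefore build a chain $P=P_0\prec P_1\prec\cdots$ of separable spaces and projections $w_k\in Z(P_{k+1})$ with $E_{P_k}(w_k)=t$. In the limit $P_\infty$ of the chain, the $w_k$ are independent central projections of mass $t$. So $Z(P_\infty)$ is diffuse. Now $P_\infty\equiv P\equiv_\infty^{\aff}P^{\dd}$, and Proposition \ref{prop: affine to continuous} gives $P_\infty\equiv P^{\dd}$.
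\end{proof}

This lets us compare affine and general sentences on factors of every type.

\begin{prop}\label{prop: factors}
Let $P$ and $Q$ be separable factors and $1\le n\le\infty$. If $P\equiv_n^{\aff}Q$, then $P\equiv_nQ$.
\end{prop}

\begin{proof}
For $n=1$, apply Proposition \ref{prop: affine embedding} and Lemma \ref{lem: embedding criterion} in both directions. Let $n\ge2$. If both factors have type $\III_0$, then $P\equiv P^{\dd}\equiv_nQ^{\dd}\equiv Q$ by Proposition \ref{prop: III0} and Corollary \ref{col: diffuse}.

Otherwise, we may assume that $P$ is not of type $\III_0$. Proposition \ref{prop: affine embedding} gives an affinely $1$-elementary embedding $Q\to P'$ with $P'\succ P$. By {\L}o\'s's theorem, the induced embedding $Q^{\cU}\to(P')^{\cU}$ is affinely $1$-elementary too. Its target is a factor by Corollary \ref{col: factor theory}, so $Q^{\cU}$ is a factor by Lemma \ref{lem: sums}(1). Thus $Q$ is not of type $\III_0$, and Proposition \ref{prop: affine to continuous} applies.
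\end{proof}

\subsection{Proof of Theorem \ref{thm: absorbing}}

\begin{lemma}\label{lem: doubling}
A separable factor $P$ is $1$-absorbing if and only if $tP\oplus(1-t)P\le_1P$ for some $t\in(0,1)$, and in that case this holds for every $t\in(0,1)$.
\end{lemma}

\begin{proof}
Each $tP\oplus(1-t)P$ embeds into $P^{\dd}$, which gives one direction. Conversely, put $A=t\C\oplus(1-t)\C$ and suppose that $P\otimes A\le_1P$. Lemma \ref{lem: sums}(3) gives $P\otimes A^{\otimes(k+1)}\le_1P\otimes A^{\otimes k}$, so $P\otimes A^{\otimes k}\le_1P$ for all $k$. Identify $A^{\otimes\infty}$ with $L^\infty[0,1]$. Conditional expectations show that $\bigcup_kS(P\otimes A^{\otimes k})$ is dense in $S(P^{\dd})$. Hence $P^{\dd}\le_1P$, and the reverse inequality is clear.
\end{proof}

We will also use the following observation. If a faithful normal state $\psi$ on $Q$ is the norm limit of unitary conjugates $\psi_m$ of $\varphi_Q$, then
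\begin{equation}\label{eq: orbit}
(Q,\psi)\equiv(Q,\varphi_Q).
\end{equation}
Indeed, the Ocneanu ultraproducts $\prod_{\cU}(Q,\psi_m)$ and $(Q,\psi)^{\cU}$ have the same null sequences, so they are the same algebra with the same state.

\begin{proof}[Proof of Theorem \ref{thm: absorbing}]
(1) Proposition \ref{prop: III0} shows that type $\III_0$ factors are $n$-absorbing for every $n$. Conversely, if $P^{\dd}\le_2P$, then $P^{\dd}$ embeds $1$-elementarily into some $P'\succ P$. By Lemma \ref{lem: sums}(1), $P'$ is not a factor. So $P$ has type $\III_0$ by Corollary \ref{col: factor theory}.

(2) \emph{Type $\III_\lambda$ with $0<\lambda\le1$.} Let $\tau$ be the canonical trace on the continuous core of $P$. For $\rho\in P_*^+$, let $h_\rho$ be the density of its dual weight, and put $\widehat\rho(z)=\tau(z1_{(1,\infty)}(h_\rho))$ for $z$ in the center of the core. The main theorem of Haagerup and St{\o}rmer \cite{HS} states that, for normal states,
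\[
\inf_{u\text{ unitary}}\norm{u\rho u^*-\rho'}=\norm{\widehat\rho-\widehat{\rho'}}.
\]
Choose $s\in(0,1)$ such that the flow of weights is trivial at time $\log s$. We can take $s=\lambda$ if $\lambda<1$, and any $s$ if $\lambda=1$. At time $-\log s$, the dual action multiplies both $h_\rho$ and $\tau$ by $s$ and fixes the center. Therefore $\widehat{s\rho}=s\widehat\rho$.

Use the greedy algorithm to write $1=\sum_js^{k_j}$ with integers $k_j\ge1$, allowing repetitions. Choose isometries $v_j\in P$ with $\sum_jv_jv_j^*=1$, and define the faithful normal state $\psi=\sum_js^{k_j}\varphi(v_j^*\,\cdot\,v_j)$. Then $h_\psi=\sum_js^{k_j}v_jh_\varphi v_j^*$ is an orthogonal sum, so
\[
\widehat\psi=\sum_j\widehat{s^{k_j}\varphi}=\widehat\varphi.
\]
By \eqref{eq: orbit}, $(P,\psi)\equiv(P,\varphi)$. The map $(x_j)\mapsto\sum_jv_jx_jv_j^*$ embeds $\bigoplus_js^{k_j}P$ into $(P,\psi)$. This sum contains $tP\oplus(1-t)P$ with $t=s^{k_1}$, so $P$ is $1$-absorbing by Lemma \ref{lem: doubling}.

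\emph{Semifinite factors.} Write $\varphi=\Tr(h\,\cdot\,)$, let $e$ be a nonzero finite projection, and put $Q=P^{\cU}$. Then $Q$ is a semifinite factor with trace $\Tr\circ E_P$, which we also denote by $\Tr$. Its state is $\Tr(h\,\cdot\,)$, and $eQe=(ePe)^{\cU}$; see \cite[\S4, \S6]{AH}.

Suppose that $P$ is $1$-absorbing, so there is an embedding $\iota:\frac12P\oplus\frac12P\to Q$. Put $u_t=\iota(h^{it}\oplus h^{it})$. Since $\iota$ intertwines the modular groups, the unitary $c_t=u_t^*h^{it}$ commutes with the range of $\iota$. The expectation onto the factor $\{\iota(x\oplus x):x\in P\}$ therefore sends $c_t$ to a scalar, and
\[
\varphi(h^{it})=\varphi_Q(u_tc_t)=\varphi(h^{it})\,\varphi_Q(c_t).
\]
For small $t$ we get $\varphi_Q(c_t)=1$, and so $c_t=1$. Hence $u_t=h^{it}$ for all $t$. As $\iota$ preserves both the states and their densities, $\Tr\circ\,\iota=\frac12\Tr\oplus\frac12\Tr$. The orthogonal projections $e_1=\iota(e\oplus0)$ and $\iota(0\oplus e)$ thus both have trace $\Tr(e)/2$. Consequently $\M_2\otimes ePe$ embeds into $\M_2\otimes e_1Qe_1\cong eQe$. In type $\mathrm I$ this is impossible, because $eQe=ePe$ is finite-dimensional.

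Conversely, suppose that $P$ has type $\mathrm{II}$ and that $\M_2\otimes ePe$ embeds into an ultrapower of $ePe$. By separability, it embeds into $eQe$. Amplification gives a normal unital $*$-homomorphism $\iota:\M_2\otimes P\to Q$ with $\Tr\circ\,\iota=\tr\otimes\Tr$, where $\tr$ is normalized. Let $h'=\iota(1\otimes h)$ and $\psi=\Tr(h'\,\cdot\,)$. Then $\iota$ restricts on the diagonal matrices to an embedding $\frac12P\oplus\frac12P\to(Q,\psi)$.

The nonsingular densities $h$ and $h'$ have the same distribution under $\Tr$. For each $j\in\mathbb Z$, their spectral projections for $[(1+\epsilon)^j,(1+\epsilon)^{j+1})$ thus have the same finite trace. A unitary $u$ matching these projections satisfies $\Tr|uhu^*-h'|\le\epsilon$. By \eqref{eq: orbit}, $(Q,\psi)\equiv P$, and Lemma \ref{lem: doubling} finishes the proof.
\end{proof}

\section{Disintegration at each quantifier level}\label{sec: disintegration}

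In this section, $M$, $N$, and $n$ are as in Theorem \ref{thm: main}.

\subsection{The distribution of theories}

A \emph{joint extension} of the ordered pair $(M,N)$ will mean a separable $P$ with an affinely $(n-1)$-elementary inclusion $M\subseteq P$ and an affinely $\infty$-elementary inclusion $N\subseteq P$. If $M\le_n^{\aff}N$, a joint extension exists: apply Proposition \ref{prop: affine embedding} to $M$ and $N^{\dd}$.

In a joint extension we have $Z(N)\subseteq Z(P)$, so $Z(M)$ and $Z(N)$ generate a separable abelian algebra. Its state is given by a probability measure $\pi$ on $\Omega_1\times\Omega_2$ with marginals $\mu_1$ and $\mu_2$, characterized by
\[
\pi(A\times B)=\varphi_P(1_A1_B).
\]

\begin{prop}\label{prop: coupling}
Suppose that $M\equiv_n^{\aff}N$. For every joint extension of $(M,N)$, we have $M_\omega\equiv_nN_{\omega'}$ for $\pi$-almost every $(\omega,\omega')$.
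\end{prop}

\begin{proof}
Fix a $\Sigma_n^{\aff}$ sentence $\theta$, and put $X=[\theta]_M$ and $Y=[\theta]_N$. Let $q\in Z(N)$ be a nonzero projection. Apply the inequality in Lemma \ref{lem: localization} to $M\subseteq P$, and its equality case to $N\subseteq P$. This gives
\[
\varphi_P(qX)\le\varphi_P(q)\,\theta^{qP}=\varphi_P(qY).
\]
Thus $E_{Z(N)}(X)\le Y$. The two sides have integrals $\theta^M$ and $\theta^N$, which are equal. So $E_{Z(N)}(X)=Y$, and
\[
\norm{X}_2^2-\norm{Y}_2^2=\norm{X-Y}_2^2\ge0.
\]
The left side depends only on $M$, $N$, and $\theta$. The same argument in a joint extension of $(N,M)$ shows that it is also nonpositive. Hence $X=Y$ in $P$. That is, $\theta^{M_\omega}=\theta^{N_{\omega'}}$ for $\pi$-almost every pair.

Letting $\theta$ run through a countable dense set of $\Sigma_n^{\aff}$ sentences, we get $M_\omega\equiv_n^{\aff}N_{\omega'}$ almost surely. The fibers are factors, so Proposition \ref{prop: factors} applies.
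\end{proof}

\begin{proof}[Proof of Corollary \ref{col: tensor}]
By Corollary \ref{col: diffuse}, $M^{\dd}\equiv_nN^{\dd}$ is equivalent to $M\equiv_n^{\aff}N$. The latter implies equality of the distributions by Proposition \ref{prop: coupling}. It follows from that equality by Lemma \ref{lem: integration}(3).
\end{proof}

\begin{rmk}\label{rmk: one sided}
Both inequalities in the hypothesis are needed. The tracial algebra $\frac23\M_2\oplus\frac13\C$ embeds into $\M_3$, but its fiber $\M_2$ does not embed into any ultrapower of $\M_3$ or of $\M_3^{\dd}$. So the preorder $\le_1$ does not pass to the fibers, although $\equiv_1$ does.
\end{rmk}

\subsection{Proof of Theorem \ref{thm: main}}

\begin{proof}
(1) $\implies$ (2). By Lemma \ref{lem: embedding criterion}, there is an $(n-1)$-elementary inclusion $M\subseteq N'$ with $N'\succ N$ separable. This is a joint extension; let $\pi$ be its measure. The distributions agree by Proposition \ref{prop: coupling}, so it remains to match the rigid atoms.

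Fix $j\in R_2$. Let $q\in Z(N)$ be the corresponding minimal projection, and put $Q=N_j=qN$. By Lemma \ref{lem: sums}(2), $Q\prec qN'$. We claim that
\begin{equation}\label{eq: no splitting}
pq\in\{0,q\}\quad\text{for every projection }p\in Z(M).
\end{equation}
If $n\ge2$, then $p$ is central in $N'$ by Lemma \ref{lem: sums}(1). Also, $qN'$ is a factor by Theorem \ref{thm: absorbing}(1) and Corollary \ref{col: factor theory}. This gives \eqref{eq: no splitting}.

Let $n=1$, and suppose that $p_1=p$ and $p_2=1-p$ both have nonzero product with $q$. Put $h=E_M(q)\in Z(M)$, so that $\pi(A\times\{j\})=\int_Ah\,d\mu_1$. By Proposition \ref{prop: coupling}, $M_\omega\equiv_1Q$ for almost every $\omega$ with $h(\omega)>0$. For $l=1,2$, let $t_l=\varphi(p_lh)/\varphi(h)>0$. Let $L_l$ be the direct integral of the $M_\omega$ against the probability measure proportional to $p_lh\,d\mu_1$.

The map $x\mapsto qx$ from $M$ to $qN'$ intertwines the modular groups and pulls the state back to $\varphi(h\,\cdot\,)/\varphi(h)$. As $h$ is central, it induces an embedding $t_1L_1\oplus t_2L_2\to qN'$. Lemma \ref{lem: integration}(3) gives $Q\equiv_1^{\aff}L_l$. Since $Q$ is a factor, Proposition \ref{prop: affine embedding} and Lemma \ref{lem: embedding criterion} then give $Q\le_1L_l$. Therefore
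\[
t_1Q\oplus t_2Q\le_1t_1L_1\oplus t_2L_2\le_1qN'\equiv Q.
\]
By Lemma \ref{lem: doubling}, $Q$ is $1$-absorbing, contrary to $j\in R_2$. This proves \eqref{eq: no splitting}.

Write $\alpha_i=\mu_1(\{i\})$ and $\beta_j=\mu_2(\{j\})$. By \eqref{eq: no splitting}, the measure $A\mapsto\pi(A\times\{j\})$ takes only the values $0$ and $\beta_j$. It is therefore concentrated at a single point $g(j)$, which is an atom of $\mu_1$. Proposition \ref{prop: coupling} gives $M_{g(j)}\equiv_nN_j$, so $g(j)\in R_1$ by Corollary \ref{col: diffuse}. Since $\sum_{g(j)=i}\beta_j\le\alpha_i$ for each $i$, we obtain
\[
\sum_{j\in R_2}\beta_j^2\le\sum_{i\in R_1}\Big(\sum_{g(j)=i}\beta_j\Big)^2\le\sum_{i\in R_1}\alpha_i^2.
\]
Exchanging $M$ and $N$ shows that the two outer sums are equal. Equality in the first step makes $g$ injective. Equality in the second makes it surjective, with $\alpha_{g(j)}=\beta_j$.

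(2) $\implies$ (3). After the matched atoms are removed, the measures on $\Omega_1\setminus R_1$ and $\Omega_2\setminus R_2$ push forward to the same finite measure $\nu$ on $\mathbb T_n$. If $\nu=0$, take $f=g^{-1}$. Otherwise, the conditional measures of $(\Omega_i\setminus R_i)\times[0,1]$ over $\mathbb T_n$ are atomless. By Rokhlin's theorem, in the form of \cite[Lemma 4.6]{GJ}, each of these two spaces is then isomorphic to $(\mathbb T_n,\nu)\times[0,1]$ by a map whose first coordinate is the $n$-theory of the fiber. Compose one of these maps with the inverse of the other, and use $g^{-1}$ on $R_1$.

(3) $\implies$ (1). Let $\widetilde M$ and $\widetilde N$ be the direct integrals over the stabilized bases. To pass from $M$ to $\widetilde M$, we tensor $L^\infty[0,1]$ onto the summand with diffuse center and onto each $n$-absorbing factor summand. Hence $M\equiv_n\widetilde M$ by Corollary \ref{col: diffuse} and Lemma \ref{lem: sums}(3). Likewise $N\equiv_n\widetilde N$.

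The map $f$ sends atoms to atoms, so it pairs the factor summands of $\widetilde M$ and $\widetilde N$ with equal masses and equal $n$-theories. The remaining two summands, if nonzero, have diffuse center and agree on $\Sigma_n^{\aff}$ sentences by Lemma \ref{lem: integration}(3). They have the same $n$-theory by Proposition \ref{prop: affine to continuous}. Lemma \ref{lem: sums}(3) now gives $\widetilde M\equiv_n\widetilde N$.
\end{proof}

\section{Isomorphism of ultrapowers without states}\label{sec: no states}

By Keisler--Shelah, $M\equiv N$ implies $M\approx N$. The relation $\approx$ is also transitive. Indeed, suppose that $M^{\cU}\cong N^{\cV}$ and $N^{\cV'}\cong P^{\cU'}$. Keisler--Shelah gives an ultrafilter $\mathcal W$ with $(N^{\cV})^{\mathcal W}\cong(N^{\cV'})^{\mathcal W}$. Since ultrapowers do not depend on the state, $(M^{\cU})^{\mathcal W}\cong(P^{\cU'})^{\mathcal W}$, and an iterated ultrapower is an ultrapower.

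To apply Theorem \ref{thm: main}, we express $\approx$ using two states on one algebra. A \emph{link} between \Ws-probability spaces $M$ and $N$ will mean a separable von Neumann algebra $P$ with faithful normal states $\varphi,\psi$ such that $(P,\varphi)\equiv M$ and $(P,\psi)\equiv N$.

\begin{lemma}\label{lem: link}
A von Neumann algebra with two faithful normal states has a separable subalgebra that is elementary for both. Two \Ws-probability spaces $M$ and $N$ have a link if and only if $M\approx N$.
\end{lemma}

\begin{proof}
By L\"owenheim--Skolem, there is an increasing sequence of separable subalgebras that are alternately elementary for the first state and for the second. For either state, the von Neumann algebra generated by the sequence is the limit of an elementary chain, so it is elementary.

If $M\approx N$, apply this to $M^{\cU}\cong N^{\cV}$ with the two ultrapower states to obtain a link. Conversely, a link $P$ gives $M\approx P\approx N$.
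\end{proof}

The main point is to assemble fiberwise links when no measurable choice of them is given.

\begin{prop}\label{prop: integrating links}
Let $M=\int_\Omega^\oplus M_\omega\,d\mu(\omega)$ and $N=\int_\Omega^\oplus N_\omega\,d\mu(\omega)$ be direct integrals of separable \Ws-probability spaces over the same standard probability space. If $M_\omega\approx N_\omega$ almost everywhere, then $M\approx N$.
\end{prop}

\begin{proof}
By Lemma \ref{lem: sums}(3), countable direct sums of links are links. Lemma \ref{lem: link} handles each atom, so we may assume that $\mu$ is atomless.

Fix a dense sequence $(\theta_m)$ of affine sentences, and put $T(P,\varphi)=(\theta_m^{(P,\varphi)})_m\in\R^{\N}$. For a sequence $C=(C_k)\in\N^{\N}$, let $F_C$ be the set of pairs $(T(P,\varphi),T(P,\psi))$, where $\varphi$ and $\psi$ are faithful normal states on a common algebra $P$ satisfying
\begin{equation}\label{eq: modulus}
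\varphi(x)\le C_k\psi(x)+\tfrac1k,\qquad\psi(x)\le C_k\varphi(x)+\tfrac1k\qquad(k\ge1,\ 0\le x\le1).
\end{equation}
By Lemma \ref{lem: link}, $P$ can always be chosen separable. Any two faithful normal states induce the same topology on the unit ball, so they satisfy \eqref{eq: modulus} for some $C$. The sets $F_C$ increase with $C$. They are convex, because \eqref{eq: modulus} passes to weighted direct sums.

We claim that $F=\{(C,r):r\in F_C\}$ is closed. Let $(C^m,r_m)\to(C,r)$, where $(P_m,\varphi_m,\psi_m)$ witnesses $r_m\in F_{C^m}$. For each $k$ we have $C_k^m=C_k$ for large $m$. Fix a free ultrafilter $\cU$ on $\N$. By \eqref{eq: modulus}, a bounded sequence $(x_m)$ satisfies $\lim_{\cU}\varphi_m(x_m^*x_m+x_mx_m^*)=0$ if and only if it satisfies the same condition for $\psi_m$. The Ocneanu ultraproduct is the two-sided normalizer of the set of these null sequences, modulo that set. So the two ultraproducts are one algebra with two faithful normal states. These states satisfy \eqref{eq: modulus} for $C$, since positive contractions lift to positive contractions. By {\L}o\'s's theorem, $r\in F_C$. This proves the claim. Since every coordinate is bounded, it also follows that each $F_C$ is compact.

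The function $r(\omega)=(T(M_\omega),T(N_\omega))$ is measurable. By Lemma \ref{lem: link}, it takes values in $\bigcup_CF_C$ almost everywhere. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}, applied to $F$, gives a $\mu$-measurable function $\omega\mapsto C(\omega)$ with $r(\omega)\in F_{C(\omega)}$ almost everywhere.

Given $\epsilon>0$, choose $C_k$ so that $\mu\{\omega:C_k(\omega)>C_k\}<\epsilon2^{-k}$. Then $r(\omega)\in F_C$ outside a set of measure less than $\epsilon$. Letting $\epsilon\to0$, we can partition $\Omega$, up to a null set, into countably many sets $B_l$ of positive measure, on each of which $r$ takes values in a single $F_C$. The average of $r$ over $B_l$ lies in that compact convex set. Let $(P_l,\varphi_l,\psi_l)$ be a separable witness for this average.

Put $P=\big(\bigoplus_l\mu(B_l)P_l\big)^{\dd}$, with the two resulting states $\varphi$ and $\psi$. By Lemma \ref{lem: integration}(3), $(P,\varphi)\equiv_\infty^{\aff}M$ and $(P,\psi)\equiv_\infty^{\aff}N$. All three algebras have diffuse center, so $P$ is a link by Proposition \ref{prop: affine to continuous}.
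\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: no states}]
Choose faithful normal states on $M$ and $N$. By Theorem \ref{thm: absorbing}(1), the spaces $\widetilde\Omega_i$ in the statement are the $\infty$-stabilized bases, up to equivalence of measures.

Suppose that $M\approx N$, and let $(P,\varphi,\psi)$ be a link. The two states induce equivalent measures on the base of $P$. By Theorem \ref{thm: absorbing}(1), they have the same $\infty$-rigid atoms. So they give one stabilized base $\widetilde\Omega$, with two equivalent measures. Theorem \ref{thm: main} provides measure-class-preserving isomorphisms $f_1:\widetilde\Omega_1\to\widetilde\Omega$ and $f_2:\widetilde\Omega\to\widetilde\Omega_2$ such that, almost everywhere,
\[
M_\omega\equiv(P_{f_1(\omega)},\varphi_{f_1(\omega)}),\qquad(P_s,\psi_s)\equiv N_{f_2(s)}.
\]
Put $f=f_2\circ f_1$. For almost every $\omega$, the fiber $P_{f_1(\omega)}$ is a link between $M_\omega$ and $N_{f(\omega)}$. Thus $M_\omega\approx N_{f(\omega)}$.

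Conversely, let $f$ be given, and let $\widetilde M$ and $\widetilde N$ be the direct integrals over the stabilized bases. We saw in the proof of Theorem \ref{thm: main} that $M\equiv\widetilde M$ and $N\equiv\widetilde N$. Since $f$ preserves the measure class, $\widetilde N$ is $*$-isomorphic to the direct integral of the $N_{f(\omega)}$ over $\widetilde\Omega_1$. Proposition \ref{prop: integrating links} gives $\widetilde M\approx\widetilde N$, and therefore $M\approx N$.
\end{proof}

\end{document}
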